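\documentclass[amssymb,amsmath,nobibnotes,aps,prl]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}
\newcommand{\Lin}{{\cal L}}

\begin{document}

\title{Geometry at the limit of stability in four dimensions:\\ The exact critical line of the six matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the fuzzy ${\bf S}^2\times{\bf S}^2$ background of the $SO(3)\times SO(3)$ six matrix model loses its local stability, at large $N$ and for every fixed mass deformation $M>0$. The order parameter is the joint density of eigenvalues. We bound its free energy from both sides without using perturbation theory, and the bounds agree to second order along the critical modes. The critical line is $\tilde\alpha_*^4=\frac{81}{4}N\,t_*(M)$, where $t_*$ is given by elementary integrals. This exceeds the radial one-loop prediction by a factor of order $N$. Since $t_*\to3-4\log2$ as $M\to\infty$, heavy normal scalars do not remove the instability. The unstable mode is a dipole for small $M$ and a quadrupole for large $M$. In the three matrix model the same method gives a threshold which vanishes only at $M=1/2$.
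\end{abstract}

\maketitle

{\bf Introduction:}
In Yang-Mills matrix models of IKKT type \cite{IKKT} a space is a state of the matrices, so its stability is a dynamical question. The standard example is the fuzzy sphere \cite{HM}, which condenses and evaporates in a three matrix model \cite{ABNN2,DOY}. Six matrix models for fuzzy ${\bf S}^2\times{\bf S}^2$ were introduced and studied in \cite{CDY,BMS,ABNN4}. Ydri, Ramda and Rouag \cite{YRR,YRR2} combined simulations at $N\le25$ with a one-loop potential for the radius. They placed the boundary of the geometrical phase at
\begin{equation}
\tilde\alpha_*=3(2/M)^{1/4}\label{old}
\end{equation}
for large $M$, and concluded that the geometry becomes stable as $M\to\infty$.

The critical lines of \cite{CDY,ABNN4,YRR} all come from varying the radius alone. However, the eigenvalues of bosonic models attract each other \cite{BHN}. Van Raamsdonk identified this attraction with the infrared instability of noncommutative gauge theory \cite{VR}. Azeyanagi, Hanada and Hirata \cite{AHH} expected, by analogy with the twisted Eguchi-Kawai model, that for heavy scalars ${\bf S}^2\times{\bf S}^2$ collapses at constant radius. They did not locate this instability.

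We prove that it exists for every fixed $M>0$ and find its exact threshold. We also prove that above the threshold no other mode is unstable. The competitors are all configurations with a bounded eigenvalue density close to the uniform one, with no assumption on their gauge group or topology. The bilocal form of the one-loop term is familiar from \cite{BHN,IKK}, and our definition of the free energy adapts Voiculescu's microstates \cite{Voi}. Rigorous low temperature results for a two matrix commutator model are in \cite{GMS}. The new ingredients here are the control of the full integral to order $N^2$, a sharp bound on the energy needed to deform the density, and the resulting critical line.

{\bf The model:}
The variables are Hermitian $N\times N$ matrices $X_a,Y_a$, $a=1,2,3$, with $N=N_0^2$. The action of \cite{YRR} is
\begin{eqnarray}
S&=&S_1[X]+S_1[Y]-\frac N2\Tr[X_a,Y_b]^2,\nonumber\\
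S_1[X]&=&N\,\Tr\Big[-\frac14[X_a,X_b]^2+\frac{2i\alpha}{3}\epsilon_{abc}X_aX_bX_c+\beta X_a^2+M(X_a^2)^2\Big],
\end{eqnarray}
where $\beta=\frac29\alpha^2(1-4c_2M)$, $c_2=(N_0^2-1)/4$ and $\tilde\alpha^4=\alpha^4N^2$.

Put $\hbar=c_2^{-1/2}$ and $(X_a,Y_a)=\frac{2\alpha}{3\hbar}(x_a,x_{a+3})$. For $I,J=1,\dots,6$ define
\[
F_{IJ}=i[x_I,x_J]+\hbar\,\omega_{IJ}(x),\qquad W_1=x_a^2,\qquad W_2=x_{a+3}^2,
\]
where $\omega_{ab}=\epsilon_{abc}x_c$, $\omega_{a+3,b+3}=\epsilon_{abc}x_{c+3}$, and the mixed components of $\omega$ vanish. Let $R(x)$ be the list of the Hermitian matrices $F_{IJ}/\sqrt2$ ($I<J$) and $\sqrt M(W_i-1)$. We write $\tr=\Tr/N$ and $\|A\|_2^2=\tr A^2$, summed over components. Dropping a constant,
\begin{equation}
S=N^2\gamma\,\|R(x)\|_2^2,\qquad \gamma=\frac{\tilde\alpha^4}{81}\Big(1-\frac1N\Big)^2.\label{squares}
\end{equation}
The action vanishes on the fuzzy geometry $x_a=\hbar L_a\otimes{\bf1}$, $x_{a+3}={\bf1}\otimes\hbar L_a$. We fix $M>0$ and take limits along any sequence with
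\begin{equation}
N\to\infty,\qquad\gamma\to\infty,\qquad \gamma\hbar^2\to t=\lim\frac{4\tilde\alpha^4}{81N}\in[0,\infty).\label{limit}
\end{equation}
The case $t=0$ includes the regime of \cite{YRR} at large $\tilde\alpha$, where $N\to\infty$ is taken before $\tilde\alpha\to\infty$. On every subspace of matrices we normalize Lebesgue measure by $\int dx\,e^{-N^2\|x\|_2^2/2}=1$.

Let $p=(u,v)$ denote a point of $\Sigma={\bf S}^2\times{\bf S}^2\subset{\bf R}^6$, and let $dp$ be the uniform probability measure. Fix any $B>1$ and consider probability densities $f=1+\rho$ on $\Sigma$ with $f\le B$. The norm $\|\rho\|$ is that of $L^2(dp)$. Put $\delta=(\log\gamma)^{-2}$. Let $\Gamma_k(f)$ be the set of configurations such that
\begin{itemize}
\item[(i)] $\|x_I\|_\op\le2$ for all $I$;
\item[(ii)] $|\tr x_{I_1}\cdots x_{I_j}-\int p_{I_1}\cdots p_{I_j}f\,dp|\le1/k$ for all words of length $j\le k$;
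\item[(iii)] no interval of length $\delta$ contains more than $B\delta N$ eigenvalues of $x_3$.
\end{itemize}
Condition (ii) says that $f$ is the joint eigenvalue density. Condition (iii) says that the histogram of $x_3$ is bounded, so that the eigenvalues have not clumped on a small scale. The fuzzy geometry lies in $\Gamma_k(1)$ for large $N$. The free energy of the density $f$ is
\begin{equation}
\F^{+}(f)=\lim_{k\to\infty}\limsup\Big[-\frac1{N^2}\log\int_{\Gamma_k(f)}dx\,e^{-S}-\frac52\log\gamma\Big].
\end{equation}
We define $\F^-\le\F^+$ in the same way with $\liminf$, and write $\F$ when the two agree.

Two functionals control $\F^\pm$. With $\Delta=p-p'$, the first is
\begin{eqnarray}
\Phi(f)&=&-\frac34+\frac12\iint K(p,p')f(p)f(p')\,dp\,dp',\nonumber\\
K&=&2\log|\Delta|^2+\log\big(|\Delta|^2+2M|u+u'|^2\big)+\log\big(|\Delta|^2+2M|v+v'|^2\big).\label{K}
\end{eqnarray}
On $\Sigma$ the two-form $\omega$ is the sum of the two area forms. The second functional is
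\begin{equation}
\E(f)=\sup_T\int\Big(\langle\omega,T\rangle-\frac12|T|^2\Big)f\,dp,\label{E}
\end{equation}
where $T$ runs over the smooth exact two-forms on $\Sigma$ and $|T|^2=\sum_{I<J}T_{IJ}^2$.

\medskip\noindent{\it Theorem 1.} In the limit (\ref{limit}):
\begin{itemize}
\item[(a)] $\F^-(f)\ge\Phi(f)+t\,\E(f)$ for every $f$.
\item[(b)] $\F^+(f)\le\Phi(f)+\frac t2\int\rho^2f^{-1}dp$ if $f$ is a smooth positive function of $u_3$.
\item[(c)] $\F^+(f)\le\Phi(f)+t$ for every $f$.
\end{itemize}

The proof is given after the phase diagram. Since $\E\ge0$, the theorem gives $\F=\Phi$ for every density when $t=0$, and $\F(1)=\Phi(1)$ for every $t$. The free energy of the round geometry is therefore $\frac52\log\gamma+\Phi(1)$ per $N^2$. The specific heat derived from it is $5/2$, with no singularity at any $t$. As a check, $\Phi(1)\to8\log2-15/4$ as $M\to0$, which is the one-loop result of \cite{ABNN4} up to the normalization of the measure.

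{\bf The phase diagram:}
Put $z=u\cdot u'$ and $w=v\cdot v'$. Up to a constant,
\[
K=2\log(2-z-w)+\log\big(2+2M-(1-2M)z-w\big)+\log\big(2+2M-z-(1-2M)w\big).
\]
For $(\ell,m)\ne(0,0)$ define, with Legendre polynomials $P_\ell$,
\begin{equation}
k_{\ell m}(M)=-\frac14\int_{-1}^1\!\int_{-1}^1K\,P_\ell(z)P_m(w)\,dz\,dw,\qquad t_*(M)=\max(k_{10},k_{20}).\label{tstar}
\end{equation}

\medskip\noindent{\it Theorem 2.} For every $M>0$ we have $t_*(M)>0.09$, and the following hold for every $B>1$.
\begin{itemize}
\item[(a)] If $t>t_*$, there is $c>0$ such that $\F^-(f)\ge\F(1)+c\|\rho\|^2$ for all $f\le B$ in a neighbourhood of the uniform density, in the topology of convergence of moments. If $t>Bt_*$, this holds for all $f\le B$.
\item[(b)] If $t<t_*$, then $\F^+(1+\eta P_\ell(u_3))<\F(1)$ for all small $\eta\ne0$, where $\ell\in\{1,2\}$ attains the maximum in (\ref{tstar}).
\end{itemize}

The limit of local stability of the geometrical phase is thus
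\begin{equation}
\boxed{\ \tilde\alpha_*^4=\frac{81}{4}\,N\,t_*(M)\,\big(1+o(1)\big).\ }\label{line}
\end{equation}
The dipole $\ell=1$ is the critical mode for $M\le1/2$, and the quadrupole $\ell=2$ is critical for large $M$. In particular
\begin{equation}
t_*(0^+)=\tfrac83(1-\log2)\approx0.818,\qquad t_*(\tfrac12)=\tfrac{17}{6}-\tfrac{10}{3}\log2\approx0.523,\qquad t_*(\infty)=3-4\log2\approx0.227.\label{values}
\end{equation}
The line (\ref{old}) corresponds to $t\simeq8/(MN)\to0$, far below this threshold. We now derive Theorem 2 from Theorem 1.

{\it The most attractive mode.} Let $\rho_{\ell m}$ be the component of $\rho$ with angular momenta $(\ell,m)$. The Funk-Hecke formula gives
\begin{equation}
\Phi(f)-\Phi(1)=-\frac12\sum_{(\ell,m)\ne(0,0)}k_{\ell m}\|\rho_{\ell m}\|^2.\label{FH}
\end{equation}
Here $k_{\ell m}=k_{m\ell}$, and $k_{\ell m}\to0$ for large $\ell+m$ because $K$ is square integrable. We show that $k_{\ell m}\le t_*$ for all modes.

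The modified spherical Bessel functions $i_\ell(s)=\frac12\int_{-1}^1e^{sz}P_\ell(z)dz$ satisfy $i_\ell(-s)=(-1)^\ell i_\ell(s)$, and $0<i_{\ell+1}(s)<i_\ell(s)$ for $s>0$. Inserting $-\log q=\int_0^\infty(e^{-sq}-e^{-s})ds/s$ into (\ref{tstar}), we get
\[
k_{\ell m}=2G_{\ell m}+J_{\ell m}+J_{m\ell},\qquad J_{\ell m}=\int_0^\infty\frac{ds}{s}\,e^{-(2+2M)s}\,i_\ell\big((1-2M)s\big)\,i_m(s),
\]
where $G_{\ell m}$ is the value of $J_{\ell m}$ at $M=0$. Elementary integration in the variables $z\pm w$ gives
\[
G_{10}=\tfrac23(1-\log2),\qquad G_{20}=\tfrac{17}{12}-2\log2,\qquad G_{11}=\tfrac23\log2-\tfrac5{12}.
\]
For $M\le1/2$ all terms are nonnegative and decrease with $\ell$ and $m$. So $k_{10}$ is the largest coefficient, and $k_{10}\ge2G_{10}>0.4$.

Let $M>1/2$. For $\ell\ge2$ we have $G_{\ell m}\le G_{20}$, $|J_{\ell m}|\le J_{20}$ and $|J_{m\ell}|\le J_{02}$, so $k_{\ell m}\le k_{20}$. The only remaining mode is $(1,1)$. Since $J_{11}<0$ we have $k_{11}<2G_{11}=0.0908\ldots$, and it suffices to show that $t_*>2G_{11}$. Define
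\begin{equation}
h_\ell(r)=-\frac12\int_{-1}^1P_\ell(z)\log(1-rz)\,dz,\qquad h_2(r)=\sum_{j\ge1}\frac{r^{2j}}{(2j+1)(2j+3)},\qquad h_1(r)=\frac r3+r\,h_2(r).\label{h}
\end{equation}
Then $J_{\ell0}$ is the average over $w$ of $h_\ell(r)$, with $r=(1-2M)/(2+2M-w)\in(-1,0)$. Also $J_{01},J_{02}\ge0$. There are two cases.
\begin{itemize}
\item If $J_{20}\ge1/30$, then $k_{20}\ge2G_{20}+1/30>0.094$.
\item If $J_{20}<1/30$, then $h_2\ge r^2/15$ shows that $r^2$ has average less than $1/2$. Hence $|J_{10}|<\frac1{3\sqrt2}+\frac1{30}$, and $k_{10}\ge2G_{10}-|J_{10}|>0.13$.
\end{itemize}
This proves $k_{\ell m}\le t_*$ and $t_*>0.09$.

The values (\ref{values}) follow from the same formulas. As $M\to0$, $k_{10}\to4G_{10}$. At $M=1/2$, $J_{10}=0$ and $J_{01}=h_1(1/3)=\frac32-2\log2$. As $M\to\infty$, $J_{0\ell}\to0$, $J_{10}\to h_1(-1)=-\frac12$ and $J_{20}\to h_2(1)=\frac16$.

{\it The stiffness of the geometry.} Let $\rho_L$ be the part of $\rho$ with $\ell,m\le L$. Solve $\nabla^2\varphi=\rho_L$ on $\Sigma$ and set
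\[
T_L=d(*_1d_1\varphi+*_2d_2\varphi),
\]
where $d_i$ and $*_i$ act on the $i$-th sphere. Then $\langle\omega,T_L\rangle=\rho_L$. The form $T_L$ is of type $(1,1)$, so its self-dual part is $\frac12\rho_L\omega$. It is exact, so $\int T_L\wedge T_L=0$ and its self-dual and anti-self-dual parts have equal norms. As $|\omega|^2=2$, this gives $\int|T_L|^2dp=\|\rho_L\|^2$. Taking $T=sT_L$ in (\ref{E}),
\begin{equation}
\E(f)\ge s\|\rho_L\|^2-\frac{s^2}2\int|T_L|^2f\,dp.\label{test}
\end{equation}
The choice $s=1/B$ and the limit $L\to\infty$ give
\begin{equation}
\E(f)\ge\|\rho\|^2/2B.\label{coercive}
\end{equation}
Together with (\ref{FH}) and Theorem 1(a), this proves the statement for $t>Bt_*$.

Now let $t>t_*$. Choose $\eta\in(0,1)$ with $t(1-\eta)^2\ge t_*$, and choose $L$ so that $k_{\ell m}\le t\eta/2B$ when $\max(\ell,m)>L$. The integral in (\ref{test}) is a quadratic form in the finitely many components of $\rho_L$. Its coefficients depend on finitely many moments of $f$. It is therefore at most $(1+\eta)\|\rho_L\|^2$ in a neighbourhood of $f=1$, and there $\E\ge\frac12(1-\eta)\|\rho_L\|^2$. Averaging this bound and (\ref{coercive}) with weights $1-\eta$ and $\eta$, we find
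\[
t\,\E(f)\ge\frac{t_*}2\|\rho_L\|^2+\frac{t\eta}{2B}\|\rho\|^2,\qquad \Phi(f)-\Phi(1)\ge-\frac{t_*}2\|\rho_L\|^2-\frac{t\eta}{4B}\|\rho\|^2.
\]
This proves part (a) with $c=t\eta/4B$.

For part (b), Theorem 1(b) and (\ref{FH}) give
\[
\F^+\big(1+\eta P_\ell(u_3)\big)-\F(1)\le\frac{t-k_{\ell0}}{2(2\ell+1)}\,\eta^2+O(\eta^3),
\]
which is negative for $t<k_{\ell0}$ and small $\eta\ne0$. $\square$

{\bf The eigenvalue distributions:}
It remains to find the weight of a given distribution, that is, to prove Theorem 1. Set $\sigma=\gamma^{-1/2}$, so that $\hbar=O(\sigma)$. Constants $C$ do not depend on $N$ or $\gamma$.

{\it Gauge fixing.} The action and the sets $\Gamma_k$ are $U(N)$ invariant, so we may take $x_3={\rm diag}(s_1,\dots,s_N)$. Weyl's formula, normalized by the Gaussian integral, replaces $dx_3$ by
\begin{equation}
e^{3N^2/4+O(N\log N)}\prod_{i\ne j}|s_i-s_j|\,ds.\label{weyl}
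\end{equation}
Call an entry $(i,j)$ {\it far} if $|s_i-s_j|>\delta$, and {\it near} otherwise. By (iii),
\begin{equation}
\#\{(i,j):|s_i-s_j|\le\eta\}\le3B\eta N^2\qquad(\eta\ge\delta).\label{count}
\end{equation}
The near entries of the other five matrices therefore span $O(\delta N^2)$ dimensions. We will use repeatedly that $\delta\log\gamma\to0$.

For a background $y$ with $y_3={\rm diag}(s)$ and a fluctuation $A$ with $A_3=0$, write
\begin{equation}
R(y+A)=R(y)+\Lin_yA+Q(A)+O(\hbar A).\label{expand}
\end{equation}
Here $\Lin_y$ is the linearization at $\hbar=0$, $Q$ is the quadratic part, and the last term comes from $\omega$. Let $H_y$ be the compression of $2\Lin_y^*\Lin_y$ to the far entries.

\medskip\noindent{\it Lemma.} Suppose that a sequence of backgrounds $y$ obeys (i) and (iii), and that all its moments converge to those of $f$. Then
\begin{eqnarray}
N^{-2}\sum_{\rm far}\log|s_i-s_j|&\to&\iint\log|\Delta_3|\,f(p)f(p')\,dp\,dp',\label{vdm}\\
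e^{3N^2/4}\prod_{\rm far}|s_i-s_j|\ \det(\gamma H_y)^{-1/2}&=&\exp\Big(-N^2\Big[\frac52\log\gamma+\Phi(f)+o(1)\Big]\Big).\label{det}
\end{eqnarray}

\noindent{\it Proof.} The operator $2\Lin_y^*\Lin_y$ is a uniformly bounded $5\times5$ matrix of polynomials in left and right multiplications by the $y_I$. The map $Z\mapsto PZP'$ has trace $\Tr P\,\Tr P'$. Taking traces of powers, we see that the limiting spectral distribution is obtained by replacing left and right multiplications by independent points $p,p'$ with density $f$. This replacement gives
\[
\hat H=|\Delta|^2\,{\bf1}-\Delta\Delta^T+2M(\nu_1\nu_1^T+\nu_2\nu_2^T),\qquad\nu_1=(u+u',0),\quad\nu_2=(0,v+v'),
\]
with the third row and column deleted. The vectors $\Delta,\nu_1,\nu_2$ are mutually orthogonal. So $\hat H$ has the null vector $\Delta$, the eigenvalue $|\Delta|^2$ three times, and the eigenvalues $|\Delta|^2+2M|\nu_i|^2$. The relevant minor is $\Delta_3^2/|\Delta|^2$ times the product of these five eigenvalues, which equals $\Delta_3^2\,e^{K}$.

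By interlacing, removing the $o(N^2)$ near entries does not change the limiting distribution. The components $F_{3J}$ give the inequality $H_y\ge({\rm ad}\,y_3)^2$. By (\ref{count}) and the min-max principle, $H_y$ has at most $15B\eta N^2$ eigenvalues in $[0,\eta^2]$ for every $\eta>0$. The logarithm is thus uniformly integrable, and $N^{-2}\log\det H_y$ tends to the average of $\log\Delta_3^2+K$. The bound (\ref{count}) gives (\ref{vdm}) in the same way. Finally, $H_y$ acts on $5N^2(1-O(\delta))$ dimensions, and (\ref{det}) follows. $\square$

\medskip
{\it Proof of Theorem 1(a).} By a diagonal argument it is enough to bound the integral from above along sequences in which also $k\to\infty$. The set (i) has volume at most $e^{12N^2}$. We may therefore discard the region $S>N^2\log^2\gamma$ and assume
\begin{equation}
\|R(x)\|_2\le\sigma\log\gamma.\label{small}
\end{equation}

We first extract the energy of the deformation. Let $\theta$ be a polynomial one-form on ${\bf R}^6$ and put $T=d\theta$. We evaluate polynomials on matrices in symmetric order. Then, for all $x$,
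\begin{equation}
\sum_{I<J}\tr\big([x_I,x_J]\,T_{IJ}(x)\big)=0.\label{stokes}
\end{equation}
Indeed, the left side equals $\sum_{I,J}\tr([x_I,x_J]\,(\partial_I\theta_J)(x))$. If $\theta_J=(\xi\cdot p)^m$, the sum over $I$ is $m\,\tr([\xi\cdot x,x_J](\xi\cdot x)^{m-1})=0$, and such powers span all polynomials. Let ${\cal T}$ be the list $(T_{IJ}/\sqrt2;0,0)$. Completing the square in (\ref{squares}) and using (\ref{stokes}) and (ii), we obtain
\begin{equation}
\frac S{N^2}=\gamma\|R(x)-\hbar{\cal T}(x)\|_2^2+t\,e_T+o(1),\qquad e_T=\int\Big(\langle\omega,T\rangle-\frac12|T|^2\Big)f\,dp.\label{split}
\end{equation}

Next fix $s$ and all near entries. If any configuration in $\Gamma_k(f)$ obeying (\ref{small}) has these data, choose one and call it $y$. Any other such configuration is $x=y+A$, where $A$ has only far entries and $\|A_J\|_\op\le4$. The far part of $x_J$ has norm at most $\delta^{-1}\|[x_3,x_J]\|_2$, and the same holds for $y_J$. Hence (\ref{small}) gives
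\[
\|A\|_2\le C\sigma\log^3\gamma.
\]
Both the last term of (\ref{expand}) and $\hbar({\cal T}(x)-{\cal T}(y))$ therefore have norm $O(\sigma^{3/2})$.

The term $Q(A)$ need not be this small, but it is so up to a matrix of low rank. Each of its components has bounded operator norm and satisfies $\tr|Q|\le C\sigma^2\log^6\gamma$. At most $m=CN\sigma^{1/2}\log^6\gamma$ of its eigenvalues can exceed $\sigma^{3/2}$ in modulus. A bounded matrix of rank at most $m$ is a product $VV'^*$ of bounded $N\times m$ matrices. Covering the balls in which $V$ and $V'$ lie, we see that all such matrices are within $\sigma^{3/2}$ of a fixed set with
\[
(C\sigma^{-3/2})^{CNm}=e^{o(N^2)}
\]
elements. Consequently there is a set ${\cal Y}$, independent of $A$ and with $e^{o(N^2)}$ elements, such that for every admissible $A$ some $Y\in{\cal Y}$ satisfies
\[
\|R(x)-\hbar{\cal T}(x)-\Lin_yA-Y\|_2\le C\sigma^{3/2}.
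\]
Since $\|R-\hbar{\cal T}\|_2\le C\sigma\log\gamma$, this replacement changes (\ref{split}) by $O(\sigma^{1/2}\log\gamma)=o(1)$. Thus
\[
\int dA\,e^{-S}\le e^{-N^2(te_T-o(1))}\sum_{Y\in{\cal Y}}\int dA\,e^{-N^2\gamma\|\Lin_yA+Y\|_2^2}\le e^{-N^2(te_T-o(1))}\det(\gamma H_y)^{-1/2},
\]
where the Gaussian integrals have been extended to all far $A$.

We now apply (\ref{weyl}) and the Lemma. The Lemma holds for every sequence of backgrounds, so its error is uniform in $y$. The near factors in (\ref{weyl}) are at most one, and $s$ ranges over $[-2,2]^N$. The near entries lie in the ball $\|\cdot\|_2^2\le20$ of dimension $d=O(\delta N^2)$, whose volume is at most $e^{10\delta N^2}\delta^{-d/2}=e^{o(N^2)}$. This proves $\F^-\ge\Phi+te_T$.

Finally, a smooth one-form on $\Sigma$ can be pulled back by the radial projection and approximated by polynomial forms in $C^1$ near $\Sigma$. The differential of the pull-back has no normal components. So the supremum of $e_T$ is at least $\E(f)$. $\square$

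\medskip
{\it Proof of Theorem 1(b,c).} Suppose that we have backgrounds $y$, with $y_3={\rm diag}(s)$, such that
\begin{itemize}
\item $\|y_I\|_\op\le3/2$, the moments converge to those of $f$, and $\gamma\|R(y)\|_2^2\to e$;
\item the $s_i$ are at least $N^{-3}$ apart, and no interval of length $3\delta/2$ contains more than $B\delta N$ of them;
\item (\ref{vdm}) also holds with the sum taken over all $i\ne j$.
\end{itemize}
We claim that $\F^+(f)\le\Phi(f)+e$.

Let each $s_i$ vary in an interval of length $N^{-4}$. This region has volume $e^{-O(N\log N)}$, and on it the Lemma applies and the near factors in (\ref{weyl}) contribute $e^{o(N^2)}$. Write $A=A'+A''$ for the far and near parts, and integrate only over
\begin{equation}
\|A'_J\|_\op\le3\sigma/\delta,\qquad\|A''_J\|_\op\le3\sigma^2.\label{box}
\end{equation}
Then $y+A$ eventually lies in $\Gamma_k(f)$, for each fixed $k$, and (\ref{expand}) gives
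\[
S/N^2=\gamma\|R(y)+\Lin_yA'\|_2^2+O(\sigma\delta^{-3}).
\]
The domain is symmetric under $A'\to-A'$, so dropping the cross term can only decrease the integral.

Since $H_y\ge\delta^2$, the covariance of the remaining Gaussian is at most $(\sigma/\delta)^2$ times that of five independent GUE matrices with spectral edge $2$. Anderson's inequality \cite{And} states that decreasing the covariance of a centred Gaussian does not decrease the probability of a symmetric convex set. The first condition in (\ref{box}) therefore has probability tending to one. The $A'$ integral is at least $(1-o(1))\det(\gamma H_y)^{-1/2}$. The same argument with the weight $e^{-N^2\gamma^2\|A''\|_2^2/2}\le1$ shows that the $A''$ region has volume at least $(1-o(1))\gamma^{-d}=e^{-o(N^2)}$. The claim now follows from (\ref{det}).

For (c), take $y$ diagonal, with $N$ independent points of density $f$ as its joint eigenvalues. The density of $u_3$ is at most $B/2$ and $\delta\gg N^{-1/2}$, so the conditions hold with probability tending to one. Here $F_{IJ}=\hbar\omega_{IJ}$ and $W_i=1$, so $e=t$.

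For (b), we use the usual weighted shift quantization of an axially symmetric surface. Let $\zeta:[0,1]\to[-1,1]$ solve $\zeta'=2/f(\zeta)$ with $\zeta(0)=-1$, so that $\zeta(1)=1$. On ${\bf C}^{N_0}$ define $\hat y_3$ and $\hat y_+=\hat y_1+i\hat y_2$ by
\[
\hat y_3|j\rangle=\zeta\Big(\frac{j-1/2}{N_0}\Big)|j\rangle,\qquad\hat y_+|j\rangle=\sqrt{1-\zeta(j/N_0)^2}\ |j+1\rangle.
\]
Taylor expansion of the smooth function $\zeta$ gives, in operator norm,
\[
\hat y_a^2=1+O(\hbar^2),\qquad[\hat y_a,\hat y_b]=i\hbar\,\epsilon_{abc}\,\hat y_c\,f(\hat y_3)^{-1}+O(\hbar^2).
\]
Take $y_a=\hat y_a\otimes{\bf1}$ and $y_{a+3}={\bf1}\otimes\hbar L_a$. Split each degenerate eigenvalue of $y_3$ by adding $j'N^{-3}$, $j'=1,\dots,N_0$. The moments are Riemann sums converging to those of $f$. Pairs within one degenerate block contribute $O(NN_0\log N)=o(N^2)$ to $\sum\log|s_i-s_j|$. The blocks are spaced by at least $2/(BN_0)$, so the other pairs give a convergent Riemann sum. All the conditions hold, with
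\[
e=\frac t2\int(1-f^{-1})^2f\,dp=\frac t2\int\rho^2f^{-1}dp.\qquad\square
\]

\medskip
{\it Two dimensions.} The argument applies also to the three matrix action $S_1[X]$, with $N_0=N$, $\Sigma={\bf S}^2$ and $t=\lim4\tilde\alpha^4/81$. Two matrices remain after gauge fixing, so $\frac52\log\gamma$ becomes $\log\gamma$. The minor of $\hat H$ is $\Delta_3^2(|\Delta|^2+2M|u+u'|^2)$. The test form is $T_L=\rho_L\omega$, which again gives (\ref{test}), and the trial background is $\hat y_a$ itself.

Up to a constant the kernel is now $\log(1-rz)$ with $r=(1-2M)/(1+2M)$, so the mode coefficients are the $h_\ell(r)$ of (\ref{h}). They have the sign of $r^\ell$, and their moduli decrease with $\ell$. Parts (a) and (b) of Theorem 2 therefore hold with
\begin{equation}
\tilde\alpha_*^4=\frac{81}4\,t_*,\qquad t_*=\begin{cases}h_1(r),&M\le1/2,\\ h_2(r),&M\ge1/2,\end{cases}\qquad h_1(r)=\frac1{2r}-\frac{1-r^2}{4r^2}\log\frac{1+r}{1-r}.
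\end{equation}
At $M=1/2$ the kernel is constant and the threshold vanishes. This is the point solved by Steinacker \cite{St}, who recovered ordinary Yang-Mills theory on the sphere. For every other fixed $M$ the threshold is of order one, whereas the radial analysis of \cite{YRR2} gives $\tilde\alpha_*\sim N^{-1/2}$.

{\bf Conclusions:}
At every fixed $M>0$, the local stability of fuzzy ${\bf S}^2\times{\bf S}^2$ is decided by a density wave at constant radius. The geometry resists such a wave with a stiffness $t$ per unit $\|\rho\|^2/2$, while the fluctuations attract the eigenvalues with a strength of at most $t_*(M)$. The balance gives the line (\ref{line}), which replaces (\ref{old}) and makes the expectation of \cite{AHH} quantitative. Below this line, configurations in which the histogram of $X_3$ is tilted or curved outweigh those with the flat histogram by a factor exponential in $N^2$. Increasing $M$ changes the critical wave from a dipole to a quadrupole, but the threshold stays of order $N$.

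The stability we have proved is local. The functional $\Phi$ tends to $-\infty$ as $f$ concentrates at a point. By Theorem 1(c), the round geometry is therefore only metastable at finite $t$, and (\ref{line}) is a spinodal line. We have not estimated decay through microscopic clumps of eigenvalues, which condition (iii) excludes. Nor have we treated the point $t=t_*$, the finite $N$ corrections, or the light scalar regime $M\sim1/N$, where the radial and density modes mix.

\end{document}
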